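\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\vac}{\mathbf 1}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\tl}{\widetilde}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
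\title{Principal subspaces at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principal subspace of the simple affine vertex algebra $L_k(\g)$ is the
subalgebra generated by the currents of the positive roots. It is called
generic if these currents satisfy no relations besides the commutation
relations. Li and Milas determined the admissible levels at which it is generic.

We solve this problem for all simple Lie algebras and all complex levels.
We also prove the conjecture of Li and Milas on the principal subspace of
$L_{-4/3}(G_2)$, and its extension to all admissible levels with denominator
three. For the proof we remove the Heisenberg subalgebras of Kostant's cascade
one at a time, and follow the characters and the ideals through this recursion.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra, $\n$ the span of the positive root
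vectors, and $\theta$ the highest root. Let $V^k(\g)$ be the vacuum module of
level $k\in\C$ over the affine Lie algebra $\hg$, and $L_k(\g)$ its irreducible
quotient. Denote by $N(\g)\subset V^k(\g)$ the subspace generated from the
vacuum by the currents of $\n$. It is a free module over
$U(t^{-1}\n[t^{-1}])$. Its image
$$
W_k(\g)\subset L_k(\g)
$$
is the principal subspace. Feigin and Stoyanovsky \cite{FS} introduced it for
$k\in\Z_{\geq0}$, where one has the relation $e_\theta(z)^{k+1}=0$. Following
\cite{LM}, we call $W_k(\g)$ \emph{generic} if $N(\g)\to W_k(\g)$ is an
isomorphism.

Li and Milas \cite{LM} found all admissible levels at which $W_k(\g)$ is not
generic. Besides $\Z_{\geq0}$, these are the admissible levels with denominator
two in types $B,C,F_4$, and with denominator three in type $G_2$. Their proof
rests on Arakawa's description \cite{Ar} of the associated variety of $L_k(\g)$
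at admissible levels, and on explicit null vectors. At other levels the
associated variety is the subject of conjectures (see \cite{SYZ}). Null vectors
and collapsing phenomena are known at a number of such levels; see, e.g.,
\cite{Ad1,AM,AKMPP}.

We treat all levels. We prove (Theorem \ref{MAIN}) that $W_k(\g)$ fails to be
generic exactly in the following cases.
\begin{equation}\label{TABLE}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
A_\ell&k\in\Z,\quad k\geq1-\lfloor(\ell+1)/2\rfloor\\
B_\ell\ (\ell\geq4\text{ even})&k\in\half\Z,\quad k\geq\tfrac32-\ell\\
B_\ell\ (\ell\geq3\text{ odd})&k\in\half\Z,\quad k\geq1-\ell\\
C_\ell\ (\ell\geq2)&k\in\half\Z,\quad k\geq(1-\ell)/2\\
D_\ell\ (\ell\geq4)&k\in\Z,\quad k\geq2-\ell\\
E_6,\ E_7,\ E_8&k\in\Z,\quad k\geq-4,\ -8,\ -12,\text{ respectively}\\
F_4&k\in\half\Z,\quad k\geq-3\\
G_2&k\in\tfrac13\Z,\quad k\geq-\tfrac53,\quad k\neq-1.
\end{array}
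\end{equation}

For $G_2$ and non-integral $k$ in this table we also find all relations
(Theorem \ref{GTWO}). They are the coefficients of $Q(z)^{m}$, where $Q(z)$ is
a quadratic current and $m=3k+6$. The vertex algebra $W_k(G_2)$ is classically
free, and
\begin{equation}\label{CHAR}
\ch W_k(G_2)=\frac1{(1-q)(q;q)_\infty^5}
\prod_{\substack{n\geq1\\ n\not\equiv0,\pm1\bmod 2m+1}}\frac1{1-q^n}.
\end{equation}
The case $m=1$ is proved in \cite{LM}, and the case $m=2$ is conjectured there.

Let us explain the method. The roots which are not orthogonal to $\theta$ span
a Heisenberg subalgebra of $\n$ with center $\C e_\theta$. The roots orthogonal
to $\theta$ belong to a smaller Lie algebra $\g^\natural$. If
$k\notin\Z_{\geq0}$, the current $e_\theta(z)$ can be inverted. Then the
Heisenberg currents become free fields and split off as a tensor factor. The
complementary factor contains the currents of $\g^\natural$ at a shifted level.

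That factor is not an affine vertex algebra. We therefore work in a larger
class of vertex algebras, which is stable under this operation. The recursion
runs along Kostant's cascade \cite{J,Ko} and attaches a level $\kappa_\beta$ to
each root $\beta$ of the cascade. A relation in $W_k(\g)$ forces
$\kappa_\beta\in\Z_{\geq0}$ for some $\beta$. Conversely, a character
computation produces a relation if $\beta$ satisfies a simple combinatorial
condition. In type $G_2$ the relations at denominator three are supplied by
\cite{AL,LM}. Five pairs $(\g,k)$ remain, and all of them turn out to be
generic.

The splitting off of free fields is a form of inverse Hamiltonian reduction
(see \cite{Ad2}), and the shifted levels are those of the minimal $W$-algebras
\cite{KW}. Localization of vertex algebras is studied in general in
\cite{ADS}. We prove the special case that we need.

The text is arranged as follows. Section 2 fixes the notation and recalls the
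cascade. Section 3 describes one step of the recursion. The classification is
obtained in Section 4, and the relations in type $G_2$ in Section 5. The
localization is constructed in the Appendix.

\section{Preliminaries}
\subsection{Principal subspaces}
We normalize the invariant form by $(\theta,\theta)=2$, so that
$$
[x_m,y_n]=[x,y]_{m+n}+mk(x,y)\delta_{m+n,0},\qquad
x(z)=\sum_nx_nz^{-n-1}.
$$
Let $h^\vee$ be the dual Coxeter number, $\rho$ the half-sum of the positive
roots, and $e,h,f$ the $\mathfrak{sl}_2$-triple of $\theta$. The operators
$f_1$, $k-h_0$, $e_{-1}$ form another $\mathfrak{sl}_2$-triple. In particular,
\begin{equation}\label{SL2}
f_1e_{-1}^{j+1}\vac=(j+1)(k-j)e_{-1}^j\vac.
\end{equation}

The vertex algebra $V^k(\g)$ is graded by the degree, $\deg x_{-n}=n$. It has a
unique maximal proper graded $\hg$-submodule $M_k(\g)$. This is an ideal, and
$L_k(\g)=V^k(\g)/M_k(\g)$. Set
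$$
I_k(\g)=N(\g)\cap M_k(\g).
$$
Thus $W_k(\g)$ is generic if and only if $I_k(\g)=0$.

\begin{lemma}\label{TORSION}
Let $k\notin\Z_{\geq0}$. Let $M$ be a graded $\hg$-module of level $k$ with
finite-dimensional components and with degrees bounded below. Then $e_{-1}$ is
injective on $M$.
\end{lemma}
\begin{proof}
Since $\ad e_{-1}$ is nilpotent on $\hg$, the vectors killed by a power of
$e_{-1}$ form a graded submodule. If it is not zero, it contains a weight
vector $v\neq0$ with $f_1v=0$. Then the eigenvalue of $k-h_0$ on $v$ is a
non-negative integer. Since $h_0$ has integral eigenvalues and $v$ can be
chosen of dominant weight, we get $k\in\Z_{\geq0}$.
\end{proof}

We use the following known facts \cite{FS,CLM}. For $m\geq1$ the ideal
$I_{m-1}(\mathfrak{sl}_2)$ of $N(\mathfrak{sl}_2)$ is generated by the
coefficients of $e(z)^m\vac$. If $y(z)=\sum_{j\geq0}y_jz^j$ and
$\deg y_j=j+2$, then, by the Andrews--Gordon identity,
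\begin{equation}\label{AG}
\ch\,\C[y_0,y_1,\dots]/(y(z)^m)
=\prod_{\substack{n\geq1\\ n\not\equiv0,\pm1\bmod 2m+1}}\frac1{1-q^n}.
\end{equation}

For a vertex algebra $\cV$ let $R_\cV=\cV/C_2(\cV)$. The arc algebra
$J_\infty R_\cV$ maps onto the graded algebra of $\cV$ for Li's filtration. If
this map is bijective, $\cV$ is called classically free. The associated variety
of $L_k(\g)$ is the zero set $X_k\subset\g^*\simeq\g$ of the image of $M_k(\g)$
in $R_{V^k(\g)}=S(\g)$.

\subsection{The cascade}
Let $\g^\natural$ be the semisimple subalgebra whose roots are the roots
orthogonal to $\theta$. The cascade $\cB$ of $\g$ consists of $\theta$ and,
recursively, of the cascades of the simple components of $\g^\natural$. Each
$\beta\in\cB$ is the highest root of a simple subalgebra $\g_\beta$. We denote
its dual Coxeter number by $h^\vee_\beta$, and the set of its roots $\alpha$
with $(\alpha,\beta)>0$ by $H_\beta$. We write $\gamma\leq\beta$ if
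$\g_\gamma\supset\g_\beta$. The roots $\gamma\leq\beta$ form a chain of
pairwise orthogonal roots, which starts at $\theta$.

Define
\begin{equation}\label{KAPPA}
\kappa_\beta=\frac{2k+h^\vee}{(\beta,\beta)}-\frac{h^\vee_\beta}2.
\end{equation}
We have $\kappa_\theta=k$. The definition is transitive: if
$\gamma\leq\beta$, formula \eqref{KAPPA} for $\g_\gamma$, with its own
normalized form and with the level $\kappa_\gamma$, gives the same number
$\kappa_\beta$. The values are as follows.
\begin{equation}\label{LEVELS}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
A_\ell&k+i\quad(0\leq i<\lfloor(\ell+1)/2\rfloor)\\
C_\ell&k+\tfrac i2\quad(0\leq i<\ell)\\
\mathfrak{so}_n\ (n\geq7)&k+2i\ \ (0\leq4i\leq n-5),\quad k+\tfrac n2-2,\\
&\text{and }2k+n-3\text{ if }n\equiv3\bmod4\\
E_6&k,\ k+3,\ k+4,\ k+5\\
E_7&k,\ k+4,\ k+6,\ k+8\\
E_8&k,\ k+6,\ k+10,\ k+12,\ k+14\\
F_4&k,\ k+\tfrac52,\ k+3,\ k+\tfrac72\\
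G_2&k,\ 3k+5.
\end{array}
\end{equation}

We call $\beta\in\cB$ \emph{tame} if
$$
\sum_{\gamma\leq\beta}|\la\alpha,\gamma^\vee\ra|\leq3
\qquad\text{for all roots }\alpha\text{ of }\g.
$$
If $\beta$ is tame, so is every $\gamma\leq\beta$.

\begin{lemma}\label{TAME}
Each entry of \eqref{LEVELS} equals $\kappa_\beta$ for a tame $\beta$, with the
possible exception of the last entries for $E_6$, $E_8$, $F_4$ and $G_2$.
\end{lemma}
\begin{proof}
If $\gamma$ is long and $\alpha\neq\pm\gamma$, then
$|\la\alpha,\gamma^\vee\ra|\leq1$. Hence a chain of at most three long roots is
tame. This covers the entry $k+\frac n2-2$ for $\mathfrak{so}_n$, where the
chain is $\epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2$. It also covers all
required entries in the exceptional types, except $k+12$ for $E_8$.

For this entry $\g_\beta$ has type $D_4$. In Bourbaki's coordinates the chain
is
$$
\epsilon_7+\epsilon_8,\quad\epsilon_8-\epsilon_7,\quad
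\epsilon_5+\epsilon_6,\quad\epsilon_3+\epsilon_4.
$$
A root which is orthogonal to none of these four roots would be their half-sum
with some signs. Such a vector has both integral and non-integral coordinates,
so it is not a root.

In the remaining classical cases the chains consist of the roots
$\epsilon_i-\epsilon_{\ell+2-i}$, or $2\epsilon_i$, or
$\epsilon_{2i-1}+\epsilon_{2i}$, the last possibly followed by the short root
$\epsilon_\ell$. The roots of a chain involve disjoint sets of coordinates,
while any root involves at most two coordinates. The inequality follows.
\end{proof}

\section{Removing a Heisenberg subalgebra}
In this section we carry out one step of the recursion. Later it is applied to
the algebras $\g_\gamma$ in place of $\g$.

\subsection{A class of vertex algebras}
By a \emph{$\g$-algebra of level $k$} we mean a vertex algebra $\cV$ with a
homomorphism $V^k(\g)\to\cV$ which is injective on $N(\g)$. We require that
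$\cV$ be graded by a degree in $\half\Z_{\geq0}$, with finite-dimensional
components, and by weights in a Euclidean space containing the roots of $\g$.
The homomorphism preserves both gradings, and the zero modes of the Cartan
subalgebra act according to the weights. A graded ideal is an ideal which is
homogeneous for the degree. A vector of degree $d$ and weight $\mu$ has the
\emph{shifted degree}
$$
d-\half\la\mu,\theta^\vee\ra.
$$

Let $\Gamma$ be a finite family of pairs $(d,\mu)$. We say that $\cV$ has
\emph{type} $\Gamma$ if
$$
\ch\cV=\prod_{(d,\mu)\in\Gamma}\ \prod_{n\geq0}\frac1{1-q^{d+n}\mathrm e^\mu}.
$$
This is a condition on the character only. We call $\Gamma$
\emph{$\theta$-positive} if
\begin{itemize}
\item[(a)] $\Gamma$ contains $(1,0)$ and the pairs $(1,\alpha)$,
$\alpha\in H_\theta$;
\item[(b)] every member of $\Gamma$, apart from one copy of $(1,\theta)$, has
positive shifted degree.
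\end{itemize}
In this case we define a new family $\Gamma^\natural$. We delete one copy of
each pair listed in (a). Then we replace each remaining $(d,\mu)$ by
$(d-\half\la\mu,\theta^\vee\ra,\ \mu-\half\la\mu,\theta^\vee\ra\theta)$.

For example, $V^k(\g)$ has the $\theta$-positive type consisting of the pairs
$(1,\mu)$, where $\mu$ runs over the weights of $\g$ with multiplicities.

For the rest of Section 3, $\cV$ is a $\g$-algebra of level
$k\notin\Z_{\geq0}$ and of $\theta$-positive type $\Gamma$. We put $N=N(\g)$
and $E=e_{-1}$. By Lemma \ref{TORSION}, $E$ is injective on $\cV$. For an
$E$-stable subspace $A\subset\cV$ set
$$
\tl A=\C[E^{\pm1/2}]\otimes_{\C[E]}A.
$$
The space $\tl\cV$ is graded, with $E^{1/2}$ of degree $\half$ and weight
$\theta/2$. All its shifted degrees are non-negative.

\begin{lemma}\label{LOC}
The vertex algebra structure of $\cV$ extends to $\tl\cV$, and
$\tl\cV=\cV[E^{-1}]\oplus E^{1/2}\cV[E^{-1}]$ is a $\Z/2\Z$-grading of it. For
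$s\in\half\Z$ we have
\begin{equation}\label{POWER}
Y(E^s\vac,z)=e(z)^s=\sum_{i\geq0}\binom si e_+(z)^{s-i}e_-(z)^i,
\end{equation}
where $e_+(z)=E+ze_{-2}+\cdots$ and $e_-(z)=e(z)-e_+(z)$. If $K$ is an ideal of
$\cV$, then $\tl K$ is an ideal of $\tl\cV$.
\end{lemma}
The proof is given in the Appendix.

\subsection{The tensor decomposition}
Let $U$ be the span of the root vectors $e_\alpha$,
$\alpha\in H_\theta\setminus\{\theta\}$. It is a $\g^\natural$-module with the
invariant symplectic form $\omega$ given by $[u,u']=\omega(u,u')e$. Consider
the fields
$$
\ve(z)=e(z)^{1/2},\qquad p(z)=\ve(z)^{-1}\partial\ve(z),\qquad
\phi_u(z)=\ve(z)^{-1}u(z)\quad(u\in U).
$$
By \eqref{POWER}, $\ve(z)$ commutes with the currents of $\n$ and of
$\g^\natural$, and $h(z)\ve(w)^j\sim j\ve(w)^j/(z-w)$. Therefore
\begin{gather*}
\phi_u(z)\phi_{u'}(w)\sim\frac{\omega(u,u')}{z-w},\qquad
h(z)p(w)\sim\frac1{(z-w)^2},\\
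h(z)h(w)\sim\frac{2k}{(z-w)^2},\qquad p(z)p(w)\sim0,
\end{gather*}
and the $\phi_u$ commute with $h$ and $p$. Moreover $p_0=0$, since $2p(z)$ is
the derivative of $\log(E^{-1}e(z))$. This logarithm is a Laurent series on
each vector, because $e_-(z)$ is locally nilpotent.

Let $\cO$ be the subalgebra generated by $\ve^{\pm1}$, and $\cS$ the
$\beta\gamma$-system generated by the $\phi_u$. Let $\cP$ be generated by
$\cO$, $\cS$ and $h$. Denote by $\Omega$ the commutant of the fields
$h,p,\phi_u$ in $\tl\cV$.

\begin{proposition}\label{SPLIT}
We have $\tl\cV=\cP\otimes\Omega$ as vertex algebras. The algebra $\Omega$ has
type $\Gamma^\natural$. If $K$ is an ideal of $\cV$, then
$\tl K=\cP\otimes K^\Omega$, where $K^\Omega=\tl K\cap\Omega$.
\end{proposition}
\begin{proof}
The operators $h_n,p_n$ $(n>0)$ and $(\phi_u)_{(n)}$ $(n\geq0)$ lower the
shifted degree, so they act locally nilpotently. Let $\Omega'$ be their common
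kernel. By the Stone--von Neumann theorem, $\tl\cV$ is freely generated from
$\Omega'$ by the corresponding creation operators.

Let $v\in\Omega'$ be non-zero. Since $p_nv=0$ for $n\geq0$, we have
$\partial\ve(z)v=p_+(z)\ve(z)v$, where $p_+(z)$ is the regular part of $p(z)$.
Comparing the lowest powers of $z$, we see that $\ve(z)v$ is regular. Hence
$e_-(z)v=0$, and
\begin{equation}\label{EXP}
\ve(z)^jv=\exp\Bigl(j\int_0^zp_+(w)\,dw\Bigr)E^{j/2}v\qquad(j\in\Z).
\end{equation}
The mode $(\ve^j)_{(-1)}$ commutes with $p$ and $\phi_u$, and
$[h_n,(\ve^j)_{(-1)}]=j(\ve^j)_{(n-1)}$. It follows that
$E^{j/2}v=(\ve^j)_{(-1)}v$ lies in $\Omega'$. As $E^{1/2}$ raises the
eigenvalue of $h_0$ by one, we get
$\Omega'=\bigoplus_{j\in\Z}E^{j/2}\Omega$.

By \eqref{EXP}, $\Omega$ commutes with $\cP$, and $\cP$ is obtained by applying
the creation operators to the vectors $E^{j/2}\vac$. This proves the first
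statement. The same argument applies to the subspace $\tl K$, which is stable
under the modes of $h,p,\phi_u$ and under $E^{\pm1/2}$.

Finally, $\cV$ is free over $\C[E]$. Hence the kernel of $h_0$ in $\tl\cV$ has
the same character as $\cV/E\cV$, if we grade both by the shifted degree and by
the projection of the weight to $\theta^\perp$. In this character the members
$(1,\theta)$, $(1,0)$ and $(1,\alpha)$,
$\alpha\in H_\theta\setminus\{\theta\}$, account for the creation operators of
$p$, $h$ and $\phi_u$. The remaining factors give $\Gamma^\natural$.
\end{proof}

For $x\in\g^\natural$ let $q_x\in\cS$ be the standard quadratic current with
$q_x(z)\phi_u(w)\sim\phi_{[x,u]}(w)/(z-w)$. The $q_x$ are currents of
$\g^\natural$ with the central term $-\half\operatorname{tr}_U(xy)$. Set
$$
J^x=x-q_x,\qquad N^\natural=\bigotimes_\gamma N(\g_\gamma),
$$
where $\g_\gamma$ runs over the simple components of $\g^\natural$.

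\begin{proposition}\label{SHIFT}
The map $x\mapsto J^x$ defines a homomorphism
$\bigotimes_\gamma V^{\kappa_\gamma}(\g_\gamma)\to\Omega$ which is injective on
$N^\natural$. In particular, $\Omega$ is a $\g_\gamma$-algebra of level
$\kappa_\gamma$. We have
$$
\tl N=\cO\otimes\cS\otimes N^\natural.
$$
\end{proposition}
\begin{proof}
The field $J^x$ commutes with $h,\ve$ and $\phi_u$. So it lies in $\Omega$ and
commutes with the $q_y$. Hence the $J^x$ are currents of $\g^\natural$ with the
central term $k(x,y)+\half\operatorname{tr}_U(xy)$. For $x,y\in\g_\gamma$ the
Killing form of $\g$ is
$$
2h^\vee(x,y)=2\operatorname{tr}_U(xy)+h_\gamma^\vee(\gamma,\gamma)(x,y),
$$
since the normalized form of $\g_\gamma$ is $\half(\gamma,\gamma)(x,y)$. This
gives the level \eqref{KAPPA}.

The subalgebra $\tl N$ is generated by $\ve^{\pm1}$, the $\phi_u$ and the $J^x$
with $x\in\n\cap\g^\natural$. Thus $\cO\otimes\cS\otimes N^\natural$ maps onto
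$\tl N$. In both spaces the kernel of $h_0$ has the character of $N/EN$,
graded as in the previous proof. So this map is bijective.
\end{proof}

\subsection{Ideals}
\begin{corollary}\label{IDEALS}
\begin{itemize}
\item[(i)] Let $K$ be a proper graded ideal of $\cV$. Then $K^\Omega$ is a
proper graded ideal of $\Omega$, and $\tl K\cap\cV=K$. Moreover,
\begin{equation}\label{INTERSECT}
\tl{K\cap N}=\cO\otimes\cS\otimes(K^\Omega\cap N^\natural).
\end{equation}
\item[(ii)] If $\Omega$ has a proper graded ideal which meets $N^\natural$
non-trivially, then $\cV$ has a proper graded ideal which meets $N$
non-trivially.
\end{itemize}
\end{corollary}
\begin{proof}
By Lemma \ref{TORSION}, $E$ is injective on $\cV/K$. Hence $\tl K\cap\cV=K$,
and in particular $\vac\notin K^\Omega$. Formula \eqref{INTERSECT} follows from
$\tl{K\cap N}=\tl K\cap\tl N$ and Propositions \ref{SPLIT} and \ref{SHIFT}.

For (ii), let $K'$ be the given ideal and $0\neq a\in K'\cap N^\natural$. Then
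$\cV\cap(\cP\otimes K')$ is a proper graded ideal of $\cV$. The fields $J^x$
are even, so $a\in N[E^{-1}]$. For large $j$ the non-zero vector $E^ja$ lies in
$N$ and in this ideal.
\end{proof}

\section{The classification}
We first obtain a necessary and a sufficient condition for the existence of
relations. Then we examine the levels which lie between the two conditions.

\subsection{A necessary condition}
\begin{lemma}\label{INCL}
Let $k\notin\Z_{\geq0}$, $\cV=V^k(\g)$ and $M=M_k(\g)$. Then
$M^\Omega\cap N^\natural$ is contained in the kernel of
$N^\natural\to\bigotimes_\gamma W_{\kappa_\gamma}(\g_\gamma)$.
\end{lemma}
\begin{proof}
By Corollary \ref{IDEALS}, $\Omega/M^\Omega\neq0$. So the image of
$\bigotimes_\gamma V^{\kappa_\gamma}(\g_\gamma)$ in $\Omega/M^\Omega$ is a
non-zero graded quotient. Any such quotient maps onto the irreducible module
$\bigotimes_\gamma L_{\kappa_\gamma}(\g_\gamma)$.
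\end{proof}

\begin{proposition}\label{NEC}
If $\kappa_\beta\notin\Z_{\geq0}$ for all $\beta\in\cB$, then $W_k(\g)$ is
generic.
\end{proposition}
\begin{proof}
We use induction on the rank. By the transitivity of \eqref{KAPPA}, all the
$W_{\kappa_\gamma}(\g_\gamma)$ in Lemma \ref{INCL} are generic. Hence
$M^\Omega\cap N^\natural=0$, and $I_k(\g)=0$ by \eqref{INTERSECT}.
\end{proof}

\subsection{A sufficient condition}
The next lemma ends the recursion. Note that the vector in it need not be
singular for all the fields of $\cV$.

\begin{lemma}\label{PROPER}
Let $\cV$ be a $\g$-algebra of level $k\in\Z_{\geq0}$ and of $\theta$-positive
type. Then $v=e_{-1}^{k+1}\vac$ generates a proper ideal of $\cV$.
\end{lemma}
\begin{proof}
All shifted degrees in $\cV$ are non-negative. Let $Z$ be the subspace of
shifted degree zero. By the formula for the character and the injectivity of
$N(\g)\to\cV$, the vectors $e_{-1}^j\vac$ $(j\geq0)$ form a basis of $Z$. Let
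$Z'$ be the span of those with $j>k$. By \eqref{SL2} we have
$$
f_1Z'=Z',\qquad f_1^{k+1}Z\subset Z'.
$$

The ideal generated by $v$ is spanned by the vectors $T^j(a_{(n)}v)$, where $T$
is the translation operator and $a\in\cV$. Since $T$ raises the shifted degree,
it suffices to show that $Av\in Z'$ for each homogeneous mode $A=a_{(n)}$ which
preserves the shifted degree.

We have $[f_1,a_{(n)}]=(f_0a)_{(n+1)}+(f_1a)_{(n)}$. The operators $f_0,f_1$
lower the weight by $\theta$ and do not raise the degree. Hence
$(\ad f_1)^iA=0$ for all $i$ greater than some $i_0$. All the operators
$(\ad f_1)^iA$ preserve $Z$. Take $r=i_0+k+1$ and write $v=f_1^rw$ with
$w\in Z'$. Then
$$
Av=\sum_{i=0}^{i_0}\binom rif_1^{r-i}\bigl((-\ad f_1)^iA\bigr)w
\in f_1^{k+1}Z\subset Z'.\qedhere
$$
\end{proof}

\begin{proposition}\label{SUFF}
If $\kappa_\beta\in\Z_{\geq0}$ for a tame $\beta\in\cB$, then $W_k(\g)$ is not
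generic.
\end{proposition}
\begin{proof}
Let $\theta=\gamma_1<\dots<\gamma_s=\beta$ be the chain of $\beta$. Replacing
$\beta$ by an earlier root if necessary, we may assume that
$\kappa_{\gamma_i}\notin\Z_{\geq0}$ for $i<s$.

For $1\leq i\leq s$ define a family $\Gamma_i$. It is indexed by the weights
$\mu$ of $\g$, with multiplicities, from which we remove
$H_{\gamma_1}\cup\dots\cup H_{\gamma_{i-1}}$ and $i-1$ zero weights. The member
indexed by $\mu$ has the degree $1-\half\sum_{j<i}\la\mu,\gamma_j^\vee\ra$. Its
weight is the projection of $\mu$ orthogonal to $\gamma_1,\dots,\gamma_{i-1}$.

We claim that $\Gamma_i$ is $\gamma_i$-positive. Condition (a) is clear. For
(b) we must show that
$$
\sum_{j\leq i}\la\mu,\gamma_j^\vee\ra\leq1\qquad\text{if }\mu\neq\gamma_i.
$$
We may assume that some term is non-zero. Let $j$ be the first index with
$(\mu,\gamma_j)\neq0$. Then $\mu\in\pm H_{\gamma_j}$. If $j=i$, the inequality
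holds because $\gamma_i$ is the highest root of $\g_{\gamma_i}$. If $j<i$, then
$\mu\in-H_{\gamma_j}$, so the $j$-th term is at most $-1$. The other terms add
up to at most $2$, because $\beta$ is tame. The claim is proved.

Clearly $\Gamma_{i+1}=\Gamma_i^\natural$, the operation being taken for
$\g_{\gamma_i}$. Set $\cV_1=V^k(\g)$, and for $i<s$ let $\cV_{i+1}$ be the
algebra $\Omega$ attached to the $\g_{\gamma_i}$-algebra $\cV_i$. By
Propositions \ref{SPLIT} and \ref{SHIFT}, $\cV_i$ is a $\g_{\gamma_i}$-algebra
of level $\kappa_{\gamma_i}$ and of type $\Gamma_i$.

By Lemma \ref{PROPER}, $\cV_s$ has a proper graded ideal which meets
$N(\g_\beta)$ non-trivially. Applying Corollary \ref{IDEALS}(ii) $s-1$ times,
we obtain a proper graded ideal of $V^k(\g)$ which meets $N(\g)$ non-trivially.
It is contained in $M_k(\g)$.
\end{proof}

\subsection{Five special levels}
Here we show that $W_k(\g)$ is generic for
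\begin{equation}\label{FIVE}
(\g,k)=(E_6,-5),\quad(E_8,-13),\quad(E_8,-14),\quad
(F_4,-\tfrac72),\quad(G_2,-1).
\end{equation}

Let $M^{(d)}\subset M_k(\g)$ be the submodule generated by the vectors of
degree at most $d$. The quotient $M^{(d)}/M^{(d-1)}$ is generated by its
component of degree $d$, which is killed by $t\g[t]$. So it is a quotient of a
sum of modules induced from irreducible $\g$-modules $V(\lambda)$ placed in
degree $d$. By the Sugawara construction, only those $\lambda$ occur for which
\begin{equation}\label{CAS}
(\lambda,\lambda+2\rho)=2(k+h^\vee)d,\qquad d\in\Z_{>0}.
\end{equation}

Let $G$ be the adjoint group, and $\pi:\g^*\to\n^*$ the restriction. The next
lemma is proved in \cite{LM} for admissible levels.

\begin{lemma}\label{DOM}
If $X_k$ contains an orbit $\mathbb O$ such that $\pi(\mathbb O)$ is dense in
$\n^*$, then $W_k(\g)$ is generic.
\end{lemma}
\begin{proof}
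For the PBW filtration, $\gr V^k(\g)$ is the algebra of polynomial functions on
the arcs in $\g^*$. The ideal $\gr M_k(\g)$ is stable under $\g[t]$. Hence its
zero set is stable under $G[[t]]$.

The zero set contains the constant arcs in $X_k$. Indeed, take a vector of
degree $d$ in $M_k(\g)$. If its PBW degree is less than $d$, its symbol
vanishes on all constant arcs. Otherwise its symbol is its image in $S(\g)$.
Therefore $\gr M_k(\g)$ vanishes on all arcs in $\mathbb O$.

By generic smoothness, every arc in $\n^*$ which starts in a certain dense open
set lifts to $\mathbb O$. So the symbol of a non-zero vector of $N(\g)$ does
not belong to $\gr M_k(\g)$.
\end{proof}

We need the following properties of the quantum Drinfeld--Sokolov reduction
$H_y$ attached to a nilpotent element $y\in\g$; see \cite[Section 4]{Ar}, and
\cite{KW} for the characters. Let $2x$ be the neutral element of an
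$\mathfrak{sl}_2$-triple of $y$, chosen to be dominant.
\begin{itemize}
\item The functor $H_y$ is exact on graded $\hg$-modules on which $\g[t]$ acts
locally finitely, and it commutes with increasing unions.
\item The reduction of the module induced from $V(\lambda)$ in degree $d$ lives
in degrees at least $d-\lambda(x)$. The component of degree zero of
$H_y(V^k(\g))$ is non-zero.
\item If $H_y(L_k(\g))\neq0$, then $y\in X_k$.
\end{itemize}

\begin{proposition}\label{FOUR}
The principal subspace is generic in the first four cases of \eqref{FIVE}.
\end{proposition}
\begin{proof}
Take $y$ in the orbit $3A_1$ for $E_6$, $4A_1$ for $E_8$, and
$A_1+\tl A_1$ for $F_4$. Then $x=\omega_i/2$ with $i=4,2,2$, respectively, in
Bourbaki's numbering.

These orbits project densely to $\n^*$. For $E_6$ and $E_8$ this is shown in
\cite[Section 3]{LM}. In general, the rank of the differential of $\pi$ on an
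orbit, at a given point, is the dimension of the $\exp\n$-orbit of that point.
The orbit $A_1+\tl A_1$ has height three, so it is spherical \cite{Pa}. Its
dimension $28$ is the dimension of a Borel subgroup. Hence $\exp\n$ acts on it
generically freely, as required.

Write $\rho=\rho_0+c\,\omega_i$, where $\rho_0$ is the half-sum of the positive
roots which do not involve $\alpha_i$. We have
$c=(\rho,\omega_i)/(\omega_i,\omega_i)$, which equals $\frac72$, $\frac{17}2$
and $\frac52$, respectively. For $(\lambda,d)$ as in \eqref{CAS},
\begin{equation}\label{GAP}
2(k+h^\vee)\bigl(d-\lambda(x)\bigr)
=(\lambda,\lambda)+2(\lambda,\rho_0)+(2c-k-h^\vee)(\lambda,\omega_i).
\end{equation}
Here $k+h^\vee>0$, the weight $\lambda$ is dominant and non-zero, and
$(\lambda,\rho_0)\geq0$.

For $E_6$ and $E_8$ we have $k+h^\vee\leq2c$, so \eqref{GAP} is positive. For
$F_4$ we have $2c-k-h^\vee=-\half$. For $j=1,2,3,4$ the numbers
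$(\omega_j,\omega_j)$ are $2,6,3,1$, and the numbers $(\omega_j,\omega_2)$ are
$3,6,4,2$. If $\lambda=\sum a_j\omega_j$, then
$(\lambda,\lambda)\geq\sum a_j(\omega_j,\omega_j)$. Since
$(\omega_4,\rho_0)>0$, \eqref{GAP} is again positive.

It follows that $H_y(M_k(\g))$ lives in positive degrees. Hence
$H_y(L_k(\g))\neq0$ and $y\in X_k$. Now apply Lemma \ref{DOM}.
\end{proof}

For $G_2$ we fix some notation, which is also used in Section 5. The algebra
$\g^\natural=\g_\beta$ is $\mathfrak{sl}_2$, the root $\beta$ is short, and
$U\simeq S^3\C^2$. Put $\kappa=3k+5$. For $k\notin\Z_{\geq0}$ we take
$\cV=V^k(G_2)$ and $M=M_k(G_2)$. Let $J^+,J^0,J^-\in\Omega$ be the currents
$J^x$ for the $\mathfrak{sl}_2$-triple of $\beta$.

\begin{lemma}\label{NIL}
Let $\kappa\in\Z_{\geq0}$ and $k\notin\Z_{\geq0}$. If $W_k(G_2)$ is not
generic, then $(J^+_{-1})^{\kappa+1}\vac\in M^\Omega$.
\end{lemma}
\begin{proof}
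By \eqref{INTERSECT}, $M^\Omega\cap N^\natural$ is a non-zero graded subspace
of $N^\natural=\C[J^+_{-1},J^+_{-2},\dots]$. It is stable under the $J^0_n$,
$n>0$. A vector of the least degree in it is killed by these operators. If it
involved $J^+_{-j}$ with $j\geq2$ maximal, then $J^0_{j-1}$ would act on it as
$2J^+_{-1}\partial/\partial J^+_{-j}$ and would not kill it. So
$(J^+_{-1})^r\vac\in M^\Omega$ for some $r$. Apply powers of $J^-_1$ and use
\eqref{SL2}. We get $r>\kappa$, since $M^\Omega$ is proper, and then the
assertion.
\end{proof}

\begin{proposition}\label{FIFTH}
The principal subspace $W_{-1}(G_2)$ is generic.
\end{proposition}
\begin{proof}
Write $\lambda=a\theta+b\theta_s$, where $\theta_s$ is the highest short root.
For $k=-1$, equation \eqref{CAS} gives
$$
d=\frac{3a^2+3ab+b^2+9a+5b}9,\qquad
d-\half\la\lambda,\theta^\vee\ra=\frac{6a^2+6ab+2b^2+b}{18}.
$$
For $\lambda\neq0$ the second number is at most $\frac32$ only if $(a,b)$ is
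one of $(0,1)$, $(0,2)$, $(0,3)$, $(1,0)$, $(1,1)$, $(2,0)$. In none of these
cases is $d$ an integer. The operators $x_{-n}$ $(n>0)$ do not lower the
shifted degree. Therefore all shifted degrees in $M$, and hence all degrees in
$M^\Omega$, exceed $\frac32$.

By Proposition \ref{SPLIT}, $\Omega$ has no vectors of degree $\half$. It has a
vector $g\neq0$ of degree $\frac32$ with $J^0_0g=3g$. Thus $g\notin M^\Omega$
and $J^-_1g=0$. The eigenvalue of $\kappa-J^0_0$ on $g$ is $-1$. Consequently
no power of $J^+_{-1}$ kills $g$ in $\Omega/M^\Omega$.

Suppose that $W_{-1}(G_2)$ is not generic. By Lemma \ref{NIL}, the vacuum of
$\Omega/M^\Omega$ is killed by a power of $J^+_{-1}$. The operators $J^+_n$
$(n\geq0)$ raise the weight and do not raise the degree. So, by the commutator
formula, $\ad J^+_{-1}$ is nilpotent on $g_{(-1)}$. Hence $g=g_{(-1)}\vac$ is
also killed by a power of $J^+_{-1}$. This is a contradiction.
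\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{MAIN}
Let $\g$ be a simple Lie algebra and $k\in\C$. The principal subspace $W_k(\g)$
is not generic if and only if $(\g,k)$ appears in \eqref{TABLE}.
\end{theorem}
\begin{proof}
Compare \eqref{TABLE} with \eqref{LEVELS}. Some $\kappa_\beta$ lies in
$\Z_{\geq0}$ if and only if $(\g,k)$ appears in \eqref{TABLE} or in
\eqref{FIVE}. By Propositions \ref{NEC}, \ref{FOUR} and \ref{FIFTH}, the
principal subspace is generic outside \eqref{TABLE}.

By Lemma \ref{TAME}, every pair in \eqref{TABLE} satisfies the hypothesis of
Proposition \ref{SUFF}, except for $G_2$ with
$$
k\in(-\tfrac53+\Z_{\geq0})\cup(-\tfrac43+\Z_{\geq0}).
$$
These are the admissible levels with denominator three. At these levels
$W_k(G_2)$ is not generic by \cite[Theorem 1.1]{LM}, where the null vectors of
\cite{AL} are used.
\end{proof}

\begin{remark}
The proofs also give information on associated varieties. For instance, the
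orbit $4A_1$ is contained in the associated variety of $L_k(E_8)$ for all real
$k$ with $-30<k\leq-13$, by \eqref{GAP}. By Theorem \ref{MAIN} and Lemma
\ref{DOM}, it is not contained in it for any integer $k\geq-12$.
\end{remark}

\section{Defining relations in type $G_2$}
In this section $\g=G_2$, and $k\geq-\frac53$ lies in $\frac13\Z\setminus\Z$.
We put $m=\kappa+1=3k+6$.

\subsection{The quadratic current}
The current $q_{e_\beta}$ is a linear combination
$\sum c_{uu'}\,{:}\phi_u\phi_{u'}{:}$. Here $u,u'$ are root vectors whose roots
add up to $\theta+\beta$, so that $[u,u']=0$. Therefore the vector
$$
Q=EJ^+=\Bigl(e_{-1}(e_\beta)_{-1}-\sum c_{uu'}u_{-1}u'_{-1}\Bigr)\vac
$$
belongs to $N=N(G_2)$. In the decomposition of Proposition \ref{SHIFT} it
equals $\ve^2\otimes\vac\otimes J^+$. Hence it is central in $\tl N$, and
$Q(z)=e(z)J^+(z)$.

The image of $Q$ in $S(\n)$ is
$$
\xi=e\,e_\beta-\sum c_{uu'}uu'.
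$$
The rank of the tensor $\sum c_{uu'}uu'$ is the rank of $\ad e_\beta$ on $U$,
which is three. Thus $\xi$ is a quadratic form of rank five. Up to a scalar,
$Q$ is the quadratic vector used in \cite{AL,LM}.

On $N$ we write $Q(z)=\sum_{j\geq0}Q_jz^j$. Let $\xi_j\in\gr N$ be the PBW
symbol of $Q_j\vac$, and put $\xi(z)=\sum_j\xi_jz^j$. The $\xi_j$ are the
equations of the arc space of the quadric $\xi=0$.

\begin{lemma}\label{FREE}
The algebra $\gr N$ is a free module over the polynomial ring
$\C[E,\xi_0,\xi_1,\dots]$, and $N$ is a free module over
$\C[E,Q_0,Q_1,\dots]$.
\end{lemma}
\begin{proof}
The quadric $\xi=0$ is a hypersurface with rational singularities. By
Musta\c t\u a's theorem \cite{Mu}, each of its jet schemes is a reduced and
irreducible complete intersection. The function $e$ does not vanish identically
on the quadric. Therefore $\xi_0,\dots,\xi_r,E$ is a homogeneous regular
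sequence for every $r$, and the first statement follows. Lifting a homogeneous
basis from $\gr N$ to $N$, we obtain the second.
\end{proof}

\subsection{Presentation and character}
\begin{theorem}\label{GTWO}
The ideal $I_k(G_2)$ is generated by the coefficients of $Q(z)^m\vac$. The
vertex algebra $W_k(G_2)$ is classically free, its $C_2$-algebra is
$S(\n)/(\xi^m)$, and its character is \eqref{CHAR}.
\end{theorem}
\begin{proof}
Let $\mathfrak b\subset\C[Q_0,Q_1,\dots]$ be the ideal generated by the
coefficients of $Q(z)^m$. By Theorem \ref{MAIN} and Lemma \ref{NIL}, the vector
$Q_0^m\vac=E^m(J^+_{-1})^m\vac$ lies in $\tl M\cap V^k(G_2)=M$. Hence
$\mathfrak bN\subset I_k(G_2)$.

Conversely, by Lemma \ref{INCL}, $M^\Omega\cap N^\natural$ is contained in
$I_{m-1}(\mathfrak{sl}_2)$. The latter is generated by the coefficients of
$J^+(z)^m\vac$. On $\tl N$ we have $J^+(z)^m=e(z)^{-m}Q(z)^m$. So
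\eqref{INTERSECT} shows that $I_k(G_2)\subset\mathfrak b\tl N$. Thus for each
$a\in I_k(G_2)$ there is a $j$ with $E^ja\in\mathfrak bN$. By Lemma \ref{FREE},
$E$ is injective on $N/\mathfrak bN$. Therefore $I_k(G_2)=\mathfrak bN$.

We have $\ch N=(q;q)_\infty^{-6}$ and $\deg Q_j=j+2$. By Lemma \ref{FREE}, both
$N/\mathfrak bN$ and $\gr N/(\xi(z)^m)$ have the character
$$
\frac{(q^2;q)_\infty}{(q;q)_\infty^6}\,
\ch\,\C[y_0,y_1,\dots]/(y(z)^m).
$$
By \eqref{AG} this is \eqref{CHAR}.

Finally, put $W=W_k(G_2)$. We have surjections
$$
\gr N/(\xi(z)^m)=J_\infty\bigl(S(\n)/(\xi^m)\bigr)\to J_\infty R_W\to\gr W,
$$
where the last graded algebra is taken for Li's filtration. The two ends have
the same character, so both maps are bijective. This gives the classical
freeness and the description of $R_W$.
\end{proof}

For $k=-\frac43$ the product in \eqref{CHAR} is the second Rogers--Ramanujan
product, and Theorem \ref{GTWO} is the conjecture of \cite{LM}.

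\section{Appendix}
Here we construct the vertex algebra $\tl\cV$ by polynomial interpolation.

\subsection{Proof of Lemma \ref{LOC}}
The operators $e_n$ commute with each other. Those with $n\geq0$ raise the
weight by $\theta$ and do not raise the degree. Hence every vector of $\cV$ is
killed by all sufficiently long products of them. In particular, $e_-(z)$ is
locally nilpotent. Put $Y_l(a,z)=(-\ad E)^lY(a,z)$. Since
$$
[E,Y(a,z)]=\sum_{j\geq0}(-1)^jz^{-j-1}Y(e_ja,z),
$$
we have $Y_l(a,z)=0$ for large $l$.

Let $a,b\in\cV$ and $s,t\in\Z_{\geq0}$. Iterating the formula
$Y(Ea,z)=e_+(z)Y(a,z)+Y(a,z)e_-(z)$ and moving $E^t$ to the left, we obtain
\begin{equation}\label{INTERP}
Y(E^sa,z)E^tb=\sum_{i,l\geq0}\binom si\binom tl
E^{t-l}e_+(z)^{s-i}\,Y_l(a,z)\,e_-(z)^ib.
\end{equation}
The range of $i$ and $l$ is finite and independent of $s,t$. Expand
$$
e_+(z)^{s-i}=E^{s-i}\bigl(1+E^{-1}(ze_{-2}+z^2e_{-3}+\cdots)\bigr)^{s-i}
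$$
by the binomial formula. Then the right hand side of \eqref{INTERP} makes sense
in $\tl\cV((z))$ for all $s,t\in\half\Z$. The order of its pole is bounded
independently of $s,t$. Each of its coefficients is $E^{s+t}$ times a
polynomial in $s,t$ with coefficients in $\cV[E^{-1}]$.

We take \eqref{INTERP} as the definition of the fields on $\tl\cV$. We must
check that it respects the relation $E^{s+1}\otimes a=E^s\otimes Ea$ in both
arguments. We must also check the Borcherds identity for three vectors $E^ra$,
$E^sb$, $E^tc$. Each identity in question has finitely many terms, uniformly in
the exponents. After division by a power of $E$, it states that a polynomial in
the exponents vanishes. It holds when the exponents are non-negative integers,
because $\cV$ is a vertex algebra. Hence it holds identically.

The vacuum axioms, the $\Z/2\Z$-grading, formula \eqref{POWER} and the
statement on ideals are read off from \eqref{INTERP}.\qed

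\begin{thebibliography}{AKMPP}
\bibitem[Ad1]{Ad1} D. Adamovi\'c, {\it A construction of some ideals in affine
vertex algebras}, Int. J. Math. Math. Sci. (2003), 971--980.

\bibitem[Ad2]{Ad2} D. Adamovi\'c, {\it Realizations of simple affine vertex
algebras and their modules: the cases $\widehat{sl(2)}$ and
$\widehat{osp(1,2)}$}, Comm. Math. Phys. {\bf366} (2019), 1025--1067.

\bibitem[AKMPP]{AKMPP} D. Adamovi\'c, V. Kac, P. M\"oseneder Frajria, P. Papi
and O. Per\v se, {\it An application of collapsing levels to the representation
theory of affine vertex algebras}, Int. Math. Res. Not. (2020), 4103--4143.

\bibitem[Ar]{Ar} T. Arakawa, {\it Associated varieties of modules over
Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res.
Not. (2015), 11605--11666.

\bibitem[ADS]{ADS} T. Arakawa, X. Dai and B. Song, {\it Faithful localization
of vertex algebra modules}, arXiv:2610.34953.

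\bibitem[AM]{AM} T. Arakawa and A. Moreau, {\it Joseph ideals and lisse minimal
$W$-algebras}, J. Inst. Math. Jussieu {\bf17} (2018), 397--417.

\bibitem[AL]{AL} J. Axtell and K.-H. Lee, {\it Vertex operator algebras
associated to type $G$ affine Lie algebras}, J. Algebra {\bf337} (2011),
195--223.

\bibitem[CLM]{CLM} C. Calinescu, J. Lepowsky and A. Milas, {\it
Vertex-algebraic structure of the principal subspaces of certain
$A_1^{(1)}$-modules, II: higher-level case}, J. Pure Appl. Algebra {\bf212}
(2008), 1928--1950.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, {\it Functional models for
representations of current algebras and semi-infinite Schubert cells}, Funct.
Anal. Appl. {\bf28} (1994), 55--72.

\bibitem[J]{J} A. Joseph, {\it A preparation theorem for the prime spectrum of
a semisimple Lie algebra}, J. Algebra {\bf48} (1977), 241--289.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, {\it Quantum reduction and
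representation theory of superconformal algebras}, Adv. Math. {\bf185} (2004),
400--458.

\bibitem[Ko]{Ko} B. Kostant, {\it The cascade of orthogonal roots and the
coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie
group}, Moscow Math. J. {\bf12} (2012), 605--620.

\bibitem[LM]{LM} H. Li and A. Milas, {\it Principal subspaces of affine vertex
algebras at admissible levels}, arXiv:2611.29412.

\bibitem[Mu]{Mu} M. Musta\c t\u a, {\it Jet schemes of locally complete
intersection canonical singularities}, Invent. Math. {\bf145} (2001), 397--424.

\bibitem[Pa]{Pa} D. Panyushev, {\it Complexity and nilpotent orbits},
Manuscripta Math. {\bf83} (1994), 223--237.

\bibitem[SYZ]{SYZ} P. Shan, W. Yan and Q. Zhao, {\it Associated varieties of
simple affine vertex algebras at rational levels}, arXiv:2606.08990.
\end{thebibliography}
\end{document}
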